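\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Rees}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cmd}{cmd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remarks}[Theorem]{Remarks}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title[Normally torsion-free primes]{On the Cohen--Macaulay property of the Rees algebra of a normally torsion-free prime}
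\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A30; Secondary 13H10, 05E40.}
\keywords{Rees algebra, conductor, symbolic power, quasi-Gorenstein ring}

\begin{abstract}
Over every field we construct a prime ideal in a polynomial ring whose ordinary and symbolic powers all coincide, but whose Rees algebra and associated graded ring are not Cohen--Macaulay. Over $\QQ$ there is a homogeneous example of height four in nine variables. The same construction answers a question of Heinzer, Kim and Ulrich in the negative: a quasi-Gorenstein extended Rees algebra need not be Gorenstein, even for a normal $\mm$-primary ideal of a regular local ring. The proofs rest on a multigraded algebra with only two defining equations, which we identify by localizing a conductor ideal.
\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be an ideal in a regular domain $R$. Three graded rings are attached to its powers: the Rees algebra $\Rees(I)=R[It]$, the extended Rees algebra $R[It,t^{-1}]$, and the associated graded ring $\gr_I(R)=R[It,t^{-1}]/(t^{-1})$. A radical ideal $I$ is {\em normally torsion-free} if $I^k$ equals the symbolic power $I^{(k)}$ for all $k$. For a prime ideal $P$ this means that $\gr_P(R)$ is a domain, and in general it means that $\gr_I(R)$ is reduced, see \cite{Ho}, \cite{HuSV}.

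It goes back to Hochster \cite{Ho} that if $\gr_P(R)$ is a domain, then it is Gorenstein as soon as it is Cohen--Macaulay. This leaves the problem whether the last hypothesis is needed:
\begin{enumerate}
\item[(A)] If $P$ is a prime ideal in a regular ring $R$ with $P^{(k)}=P^k$ for all $k$, is $\gr_P(R)$ Cohen--Macaulay?
\end{enumerate}
The familiar normally torsion-free ideals do have Cohen--Macaulay blowup algebras. This is so for complete intersections, for generic maximal minors \cite{EH}, and for all normally torsion-free squarefree monomial ideals, see \cite{SVV}. The closest negative results that we know have weaker hypotheses. Huckaba and Huneke \cite{HH} found normal ideals in regular rings whose Rees algebras are not Cohen--Macaulay, and Morimoto and Goto \cite{MG} found primes whose symbolic Rees algebras are Noetherian but not Cohen--Macaulay.

If $R$ is local in (A), then $R[Pt,t^{-1}]$ is factorial. In particular it is {\em quasi-Gorenstein}, that is, isomorphic to its canonical module. Heinzer, Kim and Ulrich \cite{HKU} raised the following related question:
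\begin{enumerate}
\item[(B)] If $\qq$ is an $\mm$-primary ideal in a Gorenstein local ring $(R,\mm)$ and $R[\qq t,t^{-1}]$ is quasi-Gorenstein, is it Gorenstein?
\end{enumerate}
Y.~Kim \cite{Kim} studied the Cohen--Macaulay property of associated graded rings under both kinds of hypotheses, and proved it in several special cases. To our knowledge (A) and (B) have remained open. We show that the answer to both is no, in every characteristic.

One step of our proof has a parallel in the work of Gasanova, Herzog, Jonsson Kling and Moradi \cite{GHJM}. They compare the ideal $J$ of all relations of a Rees algebra with the ideal $L$ of linear relations by means of the {\em conductor} $C(I)=L:_RJ$. The conductor localizes, and a single non-zero element of it recovers $J$ from $L$ by a colon operation \cite[Lemma~1.1, Proposition~1.2]{GHJM}. They use it to follow what happens when one element is added to an ideal, in the spirit of a theorem of Valla \cite{Va}. We use a similar colon ideal for several ideals at once.

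In Section~1 we consider the algebra formed by the intersections $I_1^{a_1}\cap\cdots\cap I_r^{a_r}$. Proposition~\ref{criterion} shows that, under a grade condition, a proposed presentation of this algebra may be checked for one ideal $I_\nu$ at a time.

In Section~2 we start from the ideals generated by the rows and by the columns of an $n\times n$ matrix of variables, and add one element to each. The resulting algebra is a complete intersection of codimension two, see Theorem~\ref{presentation}. From this we deduce in Theorem~\ref{powers} that the intersection $I$ of the $2n$ ideals is normally torsion-free.

In Section~3 we prove that $\gr_I(R)$ has Cohen--Macaulay defect at least $n-2$. Galois descent turns $I$ into a prime ideal, which settles (A), see Theorem~\ref{prime}. A change of grading turns it into an $\mm$-primary ideal, which settles (B), see Theorem~\ref{primary}.

Some problems that remain are collected in Section~4.

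\section{Relations of a family of ideals and their conductor}

Let $R$ be a Noetherian domain, let $I_1,\ldots,I_r$ be ideals of $R$, and let $s_1,\ldots,s_r$ be indeterminates. A power of an ideal with exponent $\le 0$ is understood to be $R$. We consider the $\ZZ^r$-graded algebra
\[
\cB=\bigoplus_{a\in\ZZ^r}(I_1^{a_1}\cap\cdots\cap I_r^{a_r})\,s_1^{-a_1}\cdots s_r^{-a_r}\subseteq R[s_1^{\pm1},\ldots,s_r^{\pm1}].
\]
Thus $s_\nu\in\cB$ has degree $-e_\nu$. We set $\sigma=s_1\cdots s_r$ and $\sigma_\nu=\sigma/s_\nu$. Inverting $\sigma_\nu$ removes all ideals except $I_\nu$.

\begin{Lemma}\label{local}
For each $\nu$ we have $\cB_{\sigma_\nu}=R[I_\nu s_\nu^{-1},s_\nu][s_\mu^{\pm1}:\mu\ne\nu]$.
\end{Lemma}

\begin{proof}
The component of degree $a$ of the ring on the right is $I_\nu^{a_\nu}s^{-a}$. So this ring contains $\cB$ and $\sigma_\nu^{-1}$. Conversely, its generators lie in $\cB_{\sigma_\nu}$.
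\end{proof}

Let $T$ be a Noetherian ring and $\varphi\colon T\to\cB$ a ring homomorphism, not assumed to be surjective. Suppose that $T$ contains elements which are mapped to $s_1,\ldots,s_r$, and denote them by the same letters. Let $J=\Ker\varphi$, and let $L\subseteq J$ be an ideal of known relations. In analogy with \cite{GHJM} we call $L:_TJ$ the {\em conductor} of $L$.

\begin{Proposition}\label{criterion}
Assume that
\begin{enumerate}
\item[(i)] $\varphi$ induces an isomorphism $(T/L)_{\sigma_\nu}\to\cB_{\sigma_\nu}$ for every $\nu$;
\item[(ii)] the ideal $(\sigma_1,\ldots,\sigma_r)$ of $T/L$ is proper and has grade at least $2$.
\end{enumerate}
Then $\varphi$ induces an isomorphism $T/L\cong\cB$.
\end{Proposition}

\begin{proof}
Since $J$ is finitely generated, the conductor commutes with localization. By (i) it contains a power of each $\sigma_\nu$. Hence by (ii) it contains a non-zerodivisor $c$ on $T/L$, and $J\subseteq L:c=L$. We may therefore regard $B=T/L$ as a subring of $\cB$.

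Let $b\in\cB$. By (i), the ideal $\{c\in B: cb\in B\}$ contains a power of each $\sigma_\nu$. So by (ii) it contains a $B$-regular sequence $c,c'$. The equation $c'(cb)=c(c'b)$ in $B$ gives $cb\in cB$. As $\cB$ is a domain, $b\in B$.
\end{proof}

We are interested in the diagonal subalgebra $\cA=\bigoplus_{k\in\ZZ}\cB_{k\one}$, where $\one=(1,\ldots,1)$. We write $t=\sigma^{-1}$.

\begin{Lemma}\label{diagonal}
Let $R$ be a regular domain, let $I_1,\ldots,I_r$ be pairwise incomparable prime ideals generated by regular sequences, and let $I=I_1\cap\cdots\cap I_r$.
\begin{enumerate}
\item[(a)] $I^{(k)}=I_1^k\cap\cdots\cap I_r^k$ for all $k$, so that $\cA=\bigoplus_{k\in\ZZ}I^{(k)}t^k$.
\item[(b)] If $I$ is normally torsion-free, then $\gr_I(R)$ embeds into the product of the domains $\gr_{I_\nu}(R)$, and $\cA=R[It,t^{-1}]$ is normal.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The ring $\gr_{I_\nu}(R)$ is a polynomial ring over $R/I_\nu$, hence a domain. So if $a\notin I_\nu$ and $b\in I_\nu^j\setminus I_\nu^{j+1}$, then $ab\notin I_\nu^{j+1}$. It follows that all powers of $I_\nu$ are primary.

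(b) By (a), the map $I^k/I^{k+1}\to\bigoplus_\nu I_\nu^k/I_\nu^{k+1}$ is injective. Thus $\cA/(t^{-1})$ is reduced. Since $\cA[t]=R[t^{\pm1}]$ is regular, $\cA$ satisfies Serre's conditions $(R_1)$ and $(S_2)$.
\end{proof}

\section{Adding an element to the rows and columns of a matrix}

Let $K$ be a field, let $n\ge3$, and let $R=K[x_{ij}:1\le i,j\le n]$. We set
\[
f=\sum_{i=1}^n x_{i1}x_{i2}\cdots x_{in},\qquad g=\sum_{j=1}^n x_{1j}x_{2j}\cdots x_{nj},
\]
and
\[
P_i=(x_{i1},\ldots,x_{in},f),\qquad Q_j=(x_{1j},\ldots,x_{nj},g),\qquad I=\bigcap_{i=1}^nP_i\cap\bigcap_{j=1}^nQ_j.
\]
This family of $2n$ ideals is preserved by permutations of the rows, by permutations of the columns, and by transposition. We use these symmetries freely.

Modulo the first row, $f$ has degree one in $x_{21}$, and its two coefficients $x_{22}\cdots x_{2n}$ and $\sum_{i\ge3}x_{i1}\cdots x_{in}$ are coprime. So it is irreducible over every extension field of $K$. Hence the $P_i$ and $Q_j$ are distinct, geometrically prime ideals, each generated by a regular sequence of length $n+1$. Every term of $f$ involves every column, and every term of $g$ involves every row. Therefore $f,g\in I$.

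Let $\cB$ be the algebra of Section~1 for the family $P_1,\ldots,P_n,Q_1,\ldots,Q_n$. We write $u_1,\ldots,u_n,v_1,\ldots,v_n$ for the corresponding indeterminates $s_1,\ldots,s_{2n}$. Consider the polynomial ring
\[
T=K[y_{ij},\,z,\,w,\,u_i,\,v_j:1\le i,j\le n]
\]
and the $K$-algebra homomorphism $\varphi\colon T\to\cB$ which fixes the $u_i$ and $v_j$ and satisfies
\[
\varphi(y_{ij})=\frac{x_{ij}}{u_iv_j},\qquad \varphi(z)=\frac f\sigma,\qquad\varphi(w)=\frac g\sigma.
\]
It is $\ZZ^{2n}$-graded if we put $\deg y_{ij}=e_i+e_{n+j}$ and $\deg z=\deg w=\one$. Substituting $x_{ij}=y_{ij}u_iv_j$ in the definitions of $f$ and $g$ and cancelling common factors, we find the two relations
\begin{align*}
F&=z\,u_1\cdots u_n-\sum_{i=1}^n y_{i1}\cdots y_{in}\,u_i^n,\\
G&=w\,v_1\cdots v_n-\sum_{j=1}^n y_{1j}\cdots y_{nj}\,v_j^n.
\end{align*}

\begin{Theorem}\label{presentation}
The map $\varphi$ induces an isomorphism $T/(F,G)\cong\cB$.
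\end{Theorem}

\begin{proof}
We verify the conditions of Proposition~\ref{criterion} for $L=(F,G)$.

(i) By symmetry it suffices to invert $\sigma_1=u_2\cdots u_nv_1\cdots v_n$. Then $G$ can be solved for $w$, so that $(T/L)_{\sigma_1}=T'/(F)$ with
\[
T'=K[y_{ij},z,u_1,u_2^{\pm1},\ldots,u_n^{\pm1},v_1^{\pm1},\ldots,v_n^{\pm1}].
\]
The polynomial $F$ has degree one in $z$. Its leading coefficient is a unit multiple of $u_1$, and its constant term is not divisible by $u_1$. Hence $T'/(F)$ is a domain of dimension $n^2+2n$. Its image in $\cB_{\sigma_1}$ contains the elements
\[
x_{ij}=\varphi(y_{ij}u_iv_j),\qquad x_{1j}u_1^{-1}=\varphi(y_{1j}v_j),\qquad fu_1^{-1}=\varphi(z\sigma_1).
\]
By Lemma~\ref{local} the map $T'/(F)\to\cB_{\sigma_1}$ is therefore surjective. The target has field of fractions $K(x_{ij},u_i,v_j)$, so it has dimension $n^2+2n$ as well. Thus the map is an isomorphism.

(ii) The polynomial $G$ has degree one in $w$, with coprime coefficients, so it is irreducible. It does not divide any non-zero polynomial in which $w$ does not occur. In particular $F,G$ is a regular sequence, and $T/L$ is Cohen--Macaulay. A prime ideal contains all $\sigma_\nu$ if and only if it contains two of the variables $u_i,v_j$. So it suffices to show that $F$ and $G$ remain non-zero and coprime when two of these variables are set equal to zero. Up to symmetry there are two cases.

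If $u_1=u_2=0$, then $G$ is unchanged, and $F$ becomes $-\sum_{i\ge3}y_{i1}\cdots y_{in}u_i^n$. This is non-zero because $n\ge3$, and it does not involve $w$.

If $u_1=v_1=0$, then $F$ and $G$ become
\[
-\sum_{i\ge2}y_{i1}\cdots y_{in}u_i^n\quad\text{and}\quad-\sum_{j\ge2}y_{1j}\cdots y_{nj}v_j^n.
\]
A common factor involves only the $y_{ij}$. It then divides both $y_{21}\cdots y_{2n}$ and $y_{31}\cdots y_{3n}$, and so it is constant.
\end{proof}

We identify $x_{ij}$ with the edge joining row $i$ and column $j$ in the complete bipartite graph $K_{n,n}$. Let $M$ be the ideal generated by the monomials which involve every row and every column. Its minimal generators are the minimal edge covers of $K_{n,n}$. To pass to the diagonal of $\cB$ we need a theorem of Gupta, whose short proof we recall.

\begin{Lemma}[\cite{Gu}]\label{covers}
Let $\alpha=(\alpha_{ij})$ be a matrix of non-negative integers whose row sums and column sums are all at least $d\ge1$. Then $x^\alpha\in M^d$.
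\end{Lemma}

\begin{proof}
Consider the bipartite multigraph with $\alpha_{ij}$ edges between row $i$ and column $j$. Split each vertex into one vertex of degree exactly $d$ and some vertices of degree one. By K\"onig's edge colouring theorem, the new bipartite multigraph has a proper edge colouring with $d$ colours. Every colour occurs at every vertex of degree $d$. So each of the $d$ colour classes covers all vertices of the original graph.
\end{proof}

\begin{Theorem}\label{powers}
We have $I=M+(f,g)$, and $I^{(k)}=I^k$ for all $k\ge1$.
\end{Theorem}

\begin{proof}
Let $I'=M+(f,g)\subseteq I$. By Lemma~\ref{diagonal}(a) and Theorem~\ref{presentation}, the vector space $I^{(k)}t^k$ is spanned by the images of the monomials $y^\alpha z^bw^cu^\gamma v^\delta$ of degree $k\one$. Such an image equals $x^\alpha f^bg^ct^k$. Put $d=k-b-c$. The condition on the degree says that the $i$th row sum of $\alpha$ is $d+\gamma_i$ and that the $j$th column sum is $d+\delta_j$. If $d\le0$, then $f^bg^c\in(I')^k$. If $d\ge1$, then $x^\alpha\in M^d$ by Lemma~\ref{covers}. In both cases $x^\alpha f^bg^c\in(I')^k$. Hence
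\[
I^{(k)}\subseteq(I')^k\subseteq I^k\subseteq I^{(k)}.\qedhere
\]
\end{proof}

\begin{Example}\label{three}
Let $n=3$. A minimal edge cover of $K_{3,3}$ is a disjoint union of two or three stars. So $I$ is generated by eight cubics and nine quartics. The cubics are $f$, $g$ and the six monomials of the determinant. The quartics are obtained from $x_{12}x_{13}x_{21}x_{31}$ by permuting rows and columns.
\end{Example}

\section{Blowup algebras which are not Cohen--Macaulay}

We keep the notation of Section~2, so that $\cA=R[It,t^{-1}]$. The {\em Cohen--Macaulay defect} of a Noetherian ring $A$ is
\[
\cmd A=\sup\{\dim A_\pp-\depth A_\pp:\pp\in\Spec A\}.
\]
It does not increase under localization. It is unchanged by a faithfully flat extension with Cohen--Macaulay fibers, since dimension and depth are additive for flat local homomorphisms \cite[Proposition~1.2.16, Theorem~A.11]{BH}.

\subsection{The radical ideal}

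We use the classical fact that a Segre product of Cohen--Macaulay rings need not be Cohen--Macaulay \cite{Ch}, in the following form. Let $A_1,A_2$ be standard graded algebras of depth at least $2$ over a field, and let $\#$ denote the Segre product. By \cite[Theorem~4.1.5]{GW}, the local cohomology modules at the graded maximal ideals satisfy
\begin{equation}\label{kunneth}
\begin{split}
H^q(A_1\#A_2)\cong{}&\big(H^q(A_1)\#A_2\big)\oplus\big(A_1\#H^q(A_2)\big)\\
&\oplus\bigoplus_{i+j=q+1}H^i(A_1)\#H^j(A_2).
\end{split}
\end{equation}

\begin{Theorem}\label{defect}
Each of the rings $\cA$, $\Rees(I)$ and $\gr_I(R)$ has Cohen--Macaulay defect at least $n-2$.
\end{Theorem}

\begin{proof}
We identify $\cB$ with $T/(F,G)$. Let
\[
\Lambda=\{a\in\ZZ^{2n}:a_1+\cdots+a_n=a_{n+1}+\cdots+a_{2n}\},\qquad \cB'=\bigoplus_{a\in\Lambda}\cB_a.
\]
Put $Y=K[y_{ij},z,w]$. The degrees of the variables of $Y$ lie in $\Lambda$. So a monomial of $T$ has degree in $\Lambda$ exactly when its total degrees in the $u_i$ and in the $v_j$ agree. Moreover $F$ is a form of degree $n$ in the $u_i$, and $G$ is a form of degree $n$ in the $v_j$, both with coefficients in $Y$. Hence
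\[
\cB'=\bigoplus_{d\ge0}\big(Y[u_1,\ldots,u_n]/(F)\big)_d\otimes_Y\big(Y[v_1,\ldots,v_n]/(G)\big)_d.
\]
Let $E$ be the field of fractions of $Y$. Then the localization $\cB'\otimes_YE$ is the Segre product of
\[
A_1=E[u_1,\ldots,u_n]/(F)\quad\text{and}\quad A_2=E[v_1,\ldots,v_n]/(G).
\]
These are hypersurface rings of degree $n$ in $n$ variables. So they are Cohen--Macaulay of dimension $n-1\ge2$, and $H^{n-1}(A_i)_0\cong E$ for $i=1,2$. By \eqref{kunneth}, both $H^{n-1}(A_1\#A_2)$ and $H^{2n-3}(A_1\#A_2)$ are non-zero. Thus $\cmd(A_1\#A_2)\ge n-2$.

Let $\pi=\prod_{i,j}y_{ij}$. It has degree $n\one$, so it belongs to $\cA$. Since $A_1\#A_2$ is a localization of $\cB'_\pi$, we have $\cmd\cB'_\pi\ge n-2$. Extend the primitive vector $\one$ to a basis $\one,\lambda_1,\ldots,\lambda_{2n-2}$ of $\Lambda$. The vectors $e_i+e_{n+j}$ generate $\Lambda$, so $\lambda_l$ is the degree of a Laurent monomial $m_l$ in the $y_{ij}$. These monomials are units of $\cB'_\pi$. Therefore
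\[
\cB'_\pi=\cA_\pi[m_1^{\pm1},\ldots,m_{2n-2}^{\pm1}]
\]
is a Laurent polynomial ring over $\cA_\pi$, and $\cmd\cA\ge\cmd\cA_\pi\ge n-2$.

We have $\pi=(\prod x_{ij})t^n$, and both $\pi$ and $\pi t^{-1}$ lie in $\Rees(I)$. So $\Rees(I)_\pi=\cA_\pi$, which gives the assertion for $\Rees(I)$. Finally, since $\cA[t]$ is regular, every prime at which $\cA$ is not Cohen--Macaulay contains the non-zerodivisor $t^{-1}$. Hence $\cmd\gr_I(R)=\cmd\cA$.
\end{proof}

\subsection{Prime ideals}

Let $\theta$ be the $K$-algebra automorphism of $R$ with $\theta(x_{ij})=x_{j+1,i}$, where indices are read modulo $n$. Then $\theta^2(x_{ij})=x_{i+1,j+1}$, and $\theta$ interchanges $f$ and $g$. Furthermore $\theta(P_i)=Q_i$ and $\theta(Q_j)=P_{j+1}$. So $\theta$ generates a cyclic group $\Gamma$ of order $2n$ which permutes the minimal primes of $I$ transitively. This allows us to merge them into one prime.

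\begin{Theorem}\label{prime}
Let $K$ be a field and $n\ge3$.
\begin{enumerate}
\item[(a)] There exist a polynomial ring $S$ over $K$ and a prime ideal $P\subset S$ such that $P^{(k)}=P^k$ for all $k\ge 1$, and $\gr_P(S)$ is a domain with $\cmd\gr_P(S)\ge n-2$. Neither $\gr_P(S)$ nor $\Rees(P)$ is Cohen--Macaulay.
\item[(b)] If $K$ has a cyclic Galois extension of degree $2n$, then $S$ can be chosen to have $n^2$ variables, and $P$ to be homogeneous of height $n+1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We first choose a smooth $K$-algebra $D'$ which is a domain and carries an action of $\Gamma$, such that $D'$ is a Galois extension of $D=(D')^\Gamma$ with group $\Gamma$. In the situation of (b) we take the given field extension, so that $D=K$. In general we take
\[
D'=K[c_1,\ldots,c_{2n}]\big[(c_i-c_j)^{-1}:i\ne j\big],
\]
where $\Gamma$ permutes the variables $c_i$ cyclically. This extension is Galois because $\gamma(c_1)-c_1$ is a unit for every $\gamma\ne1$.

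The extension $D\subset D'$ is finite \'etale and faithfully flat. For every $D'$-module $N$ with a semilinear action of $\Gamma$, the map $D'\otimes_DN^\Gamma\to N$ is an isomorphism \cite[Theorem~1.3]{CHR}. Let $\Gamma$ act diagonally on $R'=D'\otimes_KR$, and put
\[
S_0=(R')^\Gamma,\qquad P_0=IR'\cap S_0.
\]
Then $R'=D'\otimes_DS_0$ and $P_0R'=IR'$. By faithful flatness, $P_0^k=I^kR'\cap S_0$. By Theorem~\ref{powers} and the flatness of $R'$ over $R$, the ideal $I^kR'$ is the intersection of the $\Gamma$-translates of $P_1^kR'$. An invariant element which lies in one translate lies in all of them. Hence
\[
P_0^k=P_1^kR'\cap S_0\quad\text{for all }k.
\]
So $\gr_{P_0}(S_0)$ embeds into $\gr_{P_1R'}(R')$. The latter is a polynomial ring over $D'\otimes_KR/P_1$, and it is a domain because $P_1$ is geometrically prime. Thus $\gr_{P_0}(S_0)$ is a domain. Moreover,
\[
D'\otimes_D\gr_{P_0}(S_0)\cong\gr_{IR'}(R')\cong D'\otimes_K\gr_I(R).
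\]
This ring is smooth and faithfully flat over both $\gr_{P_0}(S_0)$ and $\gr_I(R)$. So Theorem~\ref{defect} gives $\cmd\gr_{P_0}(S_0)\ge n-2$.

In the situation of (b), a $K$-basis of the invariant linear forms is a $D'$-basis of all linear forms of $R'$. Hence $S_0$ is the polynomial ring on this basis. The ideal $P_0$ is homogeneous, and it has the same height $n+1$ as $IR'$. Here we take $S=S_0$ and $P=P_0$.

In general, $S_0$ is a finitely generated $K$-algebra, and it is smooth because its \'etale cover $R'$ is smooth. Write $S_0=S/\fa$ with $S$ a polynomial ring over $K$, and let $P$ be the preimage of $P_0$. By smoothness, $\fa/\fa^2$ is a projective $S_0$-module, and the $\fa$-adic completion of $S$ is isomorphic to $\prod_{j\ge0}\Sym^j_{S_0}(\fa/\fa^2)$, compatibly with the maps to $S_0$. Since $\fa\subseteq P$, completion does not change $\gr_P(S)$. Therefore
\[
\gr_P(S)\cong\gr_{P_0}(S_0)\otimes_{S_0}\Sym_{S_0}(\fa/\fa^2).
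\]
This is the symmetric algebra of a finitely generated projective module over $\gr_{P_0}(S_0)$. So it is a domain with the same Cohen--Macaulay defect.

In both cases $\gr_P(S)$ is a domain. Hence $P$ is prime, and its powers are primary by the argument of Lemma~\ref{diagonal}(a). Finally, if the Rees algebra of an ideal of positive height in a Cohen--Macaulay ring is Cohen--Macaulay, then so is its associated graded ring \cite[Proposition~1.1]{Hu}. Thus $\Rees(P)$ is not Cohen--Macaulay.
\end{proof}

\begin{Remarks}
(a) Part (b) applies to $\QQ$ and to all finite fields, for every $n\geq 3$. For $n=3$, the seventh cyclotomic field yields a homogeneous prime of height $4$ in $\QQ[x_1,\ldots,x_9]$.

(b) Choose a prime at which $\gr_P(S)$ is not Cohen--Macaulay, and localize $S$ at its contraction. This gives a counterexample to (A) in a regular local ring.

(c) The element $t^{-1}$ is prime in $S[Pt,t^{-1}]$, and inverting it gives $S[t^{\pm1}]$. By Nagata's criterion, $S[Pt,t^{-1}]$ is a factorial ring which is not Cohen--Macaulay.
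\end{Remarks}

\subsection{Primary ideals}

From now on $n=3$. The ring $\cA$ is bigraded: for a form $h\in R$ of degree $d$ we say that $ht^k$ has bidegree $(d,k)$.

\begin{Lemma}\label{canonical}
The canonical module of $\cA$ is free, with a generator of bidegree $(9,3)$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{diagonal}(b), $\cA$ is a normal affine domain of dimension $10$. Its canonical module, with its grading, is the module of regular $10$-forms on any smooth open subset of $\Spec\cA$ whose complement has codimension at least $2$. Consider the form
\[
\eta=t^4\,dx_{11}\wedge dx_{12}\wedge\cdots\wedge dx_{33}\wedge d(t^{-1})
\]
of bidegree $(9,3)$. It suffices to show that at each prime $\pp$ of height one the algebra $\cA$ is smooth and $\eta$ generates the module of $10$-forms. This is clear if $t^{-1}\notin\pp$.

Let $t^{-1}\in\pp$. By Lemma~\ref{diagonal}(b), $\pp$ is the kernel of the map from $\cA$ to one of the rings $\gr_{P_i}(R)$, $\gr_{Q_j}(R)$. By symmetry we may assume that $\pp\cap R=P_1$. Let $h$ be the product of the six variables in the second and third rows. It lies in all minimal primes of $I$ except $P_1$. So $h\notin\pp$ and $IR_h=P_1R_h$. The coefficient $x_{22}x_{23}$ of $x_{21}$ in $f$ is a unit of $R_h$, so we may use $f$ as a coordinate in place of $x_{21}$. Then $\cA_h=R_h[P_1t,t^{-1}]$ is a localization of the polynomial ring
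\[
K[x_{11}t,\,x_{12}t,\,x_{13}t,\,ft,\,x_{22},\,x_{23},\,x_{31},\,x_{32},\,x_{33},\,t^{-1}].
\]
The exterior product of the differentials of these ten variables is $x_{22}x_{23}\,\eta$, which is a unit multiple of $\eta$.
\end{proof}

Let $\fa_3$ and $\fa_4$ be the ideals generated by the cubics and by the quartics of Example~\ref{three}.

\begin{Theorem}\label{primary}
Let $K$ be a field.
\begin{enumerate}
\item[(a)] Let $S=R[\zeta_1,\ldots,\zeta_8]$ be a polynomial ring in $17$ variables with graded maximal ideal $\mm$, and let
\[
\qq=\sum_{a+4b+5c\ge20}\mm^a\fa_3^b\fa_4^c.
\]
Then $\qq$ is $\mm$-primary, and $S_\mm[\qq t,t^{-1}]$ is normal and quasi-Gorenstein, but not Cohen--Macaulay.
\item[(b)] There is a local complete intersection $(V,\nn)$ of dimension $9$, essentially of finite type over $K$, such that $V[\nn t,t^{-1}]$ is quasi-Gorenstein but not Cohen--Macaulay.
\end{enumerate}
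\end{Theorem}

\begin{proof}
The automorphism of $R[t^{\pm1}]$ which fixes $t$ and sends $x_{ij}$ to $x_{ij}t$ maps $\cA$ onto
\[
A=R[t^{-1},\,x_{ij}t,\,\fa_3t^4,\,\fa_4t^5].
\]
It changes the bidegree $(d,k)$ into $(d,d+k)$. Hence $A$ is normal and not Cohen--Macaulay, and by Lemma~\ref{canonical} its canonical module is free on a generator of bidegree $(9,12)$. If we give an element of bidegree $(d,k)$ the degree $20d-k$, then $A$ is a positively graded $K$-algebra. In particular it fails to be Cohen--Macaulay at its graded maximal ideal.

(a) Let $\widetilde A=A[\zeta_1t,\ldots,\zeta_8t]$. This is a polynomial ring over $A$, positively graded by the same rule. Its canonical module is free on a generator of bidegree $(17,20)$, that is, of degree $320$. We have
\[
\widetilde A=\bigoplus_{k\in\ZZ}\qq_kt^k,\quad\text{where}\quad \qq_k=\sum_{a+4b+5c\ge k}\mm^a\fa_3^b\fa_4^c.
\]
Clearly $\mm^{20}\subseteq\qq=\qq_{20}\subseteq\mm$.

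We claim that $\qq_{20k}=\qq^k$ for all $k\ge1$. By induction it suffices to show that a multiset of numbers $1$, $4$, $5$ with sum at least $40$ has a submultiset with sum exactly $20$. This is clear if it contains five $4$'s or four $5$'s. Otherwise the $4$'s and $5$'s add up to at most $31$, so there are at least nine $1$'s. Select $4$'s and $5$'s as long as this is possible without exceeding $20$. Either all of them get selected, or the selected ones add up to at least $16$. In both cases there are enough $1$'s to reach $20$.

By the claim, $A^*=S[\qq t^{20},t^{-20}]$ is the $20$th Veronese subring of $\widetilde A$ for the positive grading. It is isomorphic to $S[\qq t,t^{-1}]$, and it is normal because it is a direct summand of $\widetilde A$. Local cohomology at the graded maximal ideal commutes with taking Veronese submodules. Therefore the canonical module of $A^*$ is the $20$th Veronese submodule of that of $\widetilde A$, compare \cite[Section~3.1]{GW}. It is free, since $20$ divides $320$.

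Let $\zeta=\zeta_1t$. Then $\widetilde A_\zeta$ is obtained from $A^*_{\zeta^{20}}$ by adjoining a root of the monic polynomial $X^{20}-\zeta^{20}$, and it is free with basis $1,\zeta,\ldots,\zeta^{19}$. Also $\widetilde A_\zeta$ is smooth and faithfully flat over $A$. Thus
\[
\cmd A^*\ge\cmd\widetilde A_\zeta=\cmd A>0.
\]
So $A^*$ is not Cohen--Macaulay at its graded maximal ideal. This ideal contracts to $\mm$, and (a) follows by localization.

(b) Let $h_1,\ldots,h_{17}$ be the generators of $I$ from Example~\ref{three}, and let $d_l=\deg h_l+1$. Put
\[
V_0=R[\xi_1,\ldots,\xi_{17}]/(\xi_l^{d_l}-h_l),\qquad A'=A[X_1,\ldots,X_{17}]/(X_l^{d_l}-h_lt^{d_l}),
\]
where $l$ runs from $1$ to $17$. Then $V_0$ is a complete intersection of dimension $9$, and $\nn_0=(x_{ij},\xi_l)$ is a maximal ideal of it. Since $A'$ is free over $A$, it embeds into $A'[t]\cong V_0[t^{\pm1}]$, with $X_l$ going to $\xi_lt$. As a $K$-algebra $A'$ is generated by $t^{-1}$, the $x_{ij}t$ and the $X_l$. Hence $A'\cong V_0[\nn_0t,t^{-1}]$.

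The ring $A'$ arises from $A$ by successively adjoining roots of monic polynomials. So its canonical module is $\operatorname{Hom}_A(A',A)\cong A'$. By flatness it is not Cohen--Macaulay at the prime above the graded maximal ideal of $A$, and this prime contracts to $\nn_0$. Thus $V=(V_0)_{\nn_0}$ has the required properties.
\end{proof}

\section{Questions and further problems}

Our examples leave room for restricted versions of (A) and (B).

\begin{Question}
The homogeneous primes of Theorem~\ref{prime}(b) split into $2n$ components over the algebraic closure. Over an algebraically closed field our construction gives only inhomogeneous primes. Does (A) fail for a homogeneous prime over $\mathbb C$, or for a prime in a power series ring over $\mathbb C$?
\end{Question}

\begin{Question}
Does (A) fail for a prime $P$ of linear type, that is, for one whose conductor $C(P)$ is the unit ideal? This is related to the conjecture of Herzog, Simis and Vasconcelos \cite{HeSV} that a factorial symmetric algebra over a regular local ring is a complete intersection, which our examples do not decide.
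\end{Question}

\begin{Question}
What are the smallest dimensions of regular local rings in which (A) and (B) fail? We have made no attempt to optimize the numbers $9$ and $17$. Does (A) hold for primes of height $2$ or $3$?
\end{Question}

\end{document}
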